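\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pcond}{\overline{\mathbb{P}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ed}{\mathbb{E}^d}
\newcommand{\Hint}{(H_{\mathrm{int}})}
\newcommand{\Hcube}{(H_{\phi}^{\mathrm{cube}})}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The optimal hypothesis in the shape theorem]{The optimal deviation hypothesis in the shape theorem for first-passage percolation in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garet and Marchand proved a shape theorem for stationary passage times on the infinite cluster of Bernoulli$(p)$ percolation on $\Zd$. They assumed that a sum of $N$ passage times exceeds $BN$ with probability $O(N^{-\alpha})$, for some $\alpha>d^2+2d-1$. We show that the critical exponent is $\alpha_c=(d-1)(d-2)/d$. For $d\ge3$, the exponent $\alpha_c$ itself suffices if and only if $p<1$ and $d\ge4$. More generally, we give an integral test which decides, for every regularly varying deviation bound, whether that bound guarantees the shape theorem. In dimension two, a finite mean is enough.
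\end{abstract}

\maketitle

In first-passage percolation, which goes back to Hammersley and Welsh~\cite{HW}, each edge of $\Zd$ carries a random crossing time, and one studies the set $B_t$ of vertices reached from the origin by time $t$. For independent times, the convergence of $B_t/t$ to a deterministic shape is due to Cox and Durrett~\cite{CD} and Kesten~\cite{Ke}. Boivin~\cite{Bo} obtained it for stationary ergodic times in the Lorentz space $L^{d,1}$, and Bj\"orklund~\cite{Bj} extended his theorem to stationary semimetrics.

Garet and Marchand~\cite{GM} let the growth take place on the infinite cluster of an independent Bernoulli percolation with parameter $p>p_c$. Their main result \cite[Theorem 5.3]{GM} is the almost sure convergence of $B_t/t$ in Hausdorff distance. Its hypothesis, called $(H_\alpha)$, is that the sum of the times over any set of $N$ edges exceeds $BN$ with probability $O(N^{-\alpha})$, and they need $\alpha>d^2+2d-1$. For independent times, Mourrat~\cite{Mo} (for walks in a random potential) and Cerf and Th\'eret~\cite{CT} later proved shape theorems without moment assumptions. Their proofs rest on independence.

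This paper finds the exact range of validity of the theorem of Garet and Marchand. Set
$$\alpha_c=\frac{(d-1)(d-2)}{d}.$$
For $d\ge3$, we prove that \emph{$(H_\alpha)$ guarantees the shape theorem if and only if either $\alpha>\alpha_c$, or $\alpha=\alpha_c$, $p<1$ and $d\ge 4$}. In dimension three, for instance, the threshold drops from $14$ to $2/3$. In fact we replace $N^{-\alpha}$ by any nonincreasing regularly varying function $\phi(N)$. The necessary and sufficient condition is then
$$\sum_{N}N^{\alpha_c-1}\phi(N)<\infty\quad\text{if }p=1,\qquad\qquad
\sum_{N}\frac{N^{\alpha_c-1}\phi(N)}{(\log N)^{d-2}}<\infty\quad\text{if }p<1.$$
This is not a moment condition in disguise. Independent times with tail $t^{-1-\alpha}$ satisfy $(H_\alpha)$, and $1+\alpha_c<d-1$ when $d\ge3$. So even the moment of order $d-1$ may be infinite in our range.

The exponent has a simple explanation. The obstruction to the shape theorem is a fast corridor of length $n$, insulated by walls whose edges have passage times of order $n$. A cube of side $k$ crossed by the corridor has total weight of order at least $nk$, which is abnormal when $k^{d-1}\ll n$. At the largest such scale, $k^{d-1}\approx n$, one corridor in each cube of side $n$ spoils a proportion $(k/n)^{d-1}=(k^d)^{-\alpha_c}$ of the cubes of side $k$. When $p<1$, a corridor needs a cross-section of order $\log n$ to be crossed by an open path. Its walls are then larger, which accounts for the logarithm.

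Section~1 contains the notation and the percolation results that we use. In Section~2 we estimate regularized travel times, and in Section~3 we study them along rays. Section~4 shows that open paths cannot stay in thin corridors. The shape theorem is proved in Section~5. In Section~6 we build the examples showing that its hypothesis is optimal.

\section{Notation, hypotheses and preliminary lemmas}

\subsection*{The model}
Let $d\ge2$ and $p\in(p_c(d),1]$, and let $\Ed$ be the set of nearest-neighbour edges of $\Zd$. The environment $\omega$ is a Bernoulli bond percolation with law $\P_p$ and infinite cluster $C_\infty$. The passage times $\eta\in[0,\infty)^{\Ed}$ have a law $S_\nu$ which is invariant and ergodic under the group of translations. We work under $\P=\P_p\otimes S_\nu$, which is ergodic because $\P_p$ is mixing, and we set $\Pcond=\P(\,\cdot\mid 0\in C_\infty)$.

For a set of edges $\Lambda$, let $\eta(\Lambda)=\sum_{e\in\Lambda}\eta_e$. The \emph{travel time} $T(x,y)$ is the infimum of $\eta(\gamma)$ over the open paths $\gamma$ from $x$ to $y$, and $B_t=\{x:T(0,x)\le t\}$.

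Distances and diameters refer to the supremum norm $\|\cdot\|$. We write $Q(x,k)=\{y\in\Zd:\|y-x\|\le k\}$ and $\partial Q(x,k)=\{y\in\Zd:\|y-x\|=k\}$. For a cube $Q$, we denote by $W(Q)$ the sum of the $\eta_e$ over the edges with both endpoints in $Q$. A \emph{dyadic} integer is a power of $2$. The constants $C,c>0$ may change from line to line. They depend only on $d$, $p$ and the data in the hypotheses below.

\subsection*{The hypotheses}
As in \cite{GM}, we always assume
$$\Hint\qquad \sup_{e\in\Ed}\E\,\eta_e<\infty.$$
Let $\phi:[1,\infty)\to(0,\infty)$ be nonincreasing. We say that $(H_\phi)$ holds if there are $A,B>0$ such that, for every finite nonempty $\Lambda\subset\Ed$,
$$S_\nu\big(\eta(\Lambda)\ge B|\Lambda|\big)\le A\,\phi(|\Lambda|).$$
Hypothesis $(H_\alpha)$ of \cite{GM} is the case $\phi(N)=N^{-\alpha}$. Our positive result uses only the following consequence of $(H_\phi)$:
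$$\Hcube\qquad\exists A,B>0\quad\forall k\ge1\quad S_\nu\big(W(Q(0,k))\ge Bk^d\big)\le A\,\phi(k^d).$$
For $d\ge3$, put
$$\lambda(k)=\begin{cases}1&\text{if }p=1,\\(\log k)^{\frac{d-2}{d-1}}&\text{if }p<1,\end{cases}
\qquad\qquad I_p(\phi)=\sum_{N\ge2}\frac{N^{\alpha_c-1}\phi(N)}{\lambda(N)^{d-1}}.$$
Since $\phi$ is monotone, $I_p(\phi)<\infty$ is equivalent to
\begin{equation}\label{series}
\sum_{k\ge 2\text{ dyadic}}k^{(d-1)(d-2)}\,\phi(k^d)\,\lambda(k)^{1-d}<\infty.
\end{equation}

\subsection*{Good cubes}
For $m\ge1$, let $\mathcal E(x,m)$ be the following event: the restriction of $\omega$ to $Q(x,4m)$ has exactly one cluster of diameter at least $m$, and this cluster meets every cube $Q(y,m)\subset Q(x,3m)$. We call it the \emph{main cluster} of $Q(x,4m)$. We use the classical estimate
\begin{equation}\label{good}
\P_p\big(\mathcal E(x,m)^c\big)\le Ce^{-cm}.
\end{equation}
For the uniqueness part, see \cite{Pi,PP} or \cite[Section 7.4]{Gr}. The rest follows from the exponential bound on the holes of $C_\infty$, recalled in \cite[Section 1.3]{CT}.

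On $\mathcal E(x,m)$, the main cluster has diameter at least $2m$, and it contains a path of diameter $m$ inside $Q(x,2m)$. This has two consequences. If $\mathcal E(x,m+1)$ also holds, the main cluster of $Q(x,4m)$ is contained in that of $Q(x,4m+4)$. If $\mathcal E(x',m)$ also holds and $\|x-x'\|\le m$, the main clusters of $Q(x,4m)$ and $Q(x',4m)$ intersect.

Let $R(x)$ be the smallest $m\ge1$ such that $\mathcal E(x,m')$ holds for all $m'\ge m$. It has an exponential tail, and $R\equiv1$ when $p=1$. Throughout, $\ell=\lceil(\log n)^2\rceil$. By the Borel--Cantelli lemma, almost surely, for all large $n$,
\begin{equation}\label{Rl}
R\le\ell\quad\text{on }Q(0,10n).
\end{equation}
Let $x^*$ be the point of $C_\infty$ closest to $x$, ties being broken in a translation invariant way.

\begin{lemma}\label{local}
If $\|y-x\|\le1$, then $\|y^*-y\|\le R(x)$, and $y^*$ lies in the main cluster of $Q(x,4R(x))$.
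\end{lemma}

\begin{proof}
Let $m=R(x)$. The main clusters at the scales $m'\ge m$ are nested, so they lie in $C_\infty$. The first one meets $Q(y,m)$, whence $\|y^*-y\|\le m$. An open path from $y^*$ to $\partial Q(x,4m)$ has diameter at least $m$, so it lies in the main cluster.
\end{proof}

\subsection*{Block arguments}
A set is \emph{$*$-connected} if it is connected for the relation $\|a-b\|=1$. We shall use the following result; see \cite[Lemma 2.1]{DP} and \cite[Lemma 2]{Ti}.

\begin{lemma}\label{timar}
Let $G$ be $\Zd$ or a box of $\Zd$. Let $\mathcal A\subset G$ be finite and connected, and let $D$ be a connected component of $G\setminus\mathcal A$. Then the vertices of $D$ adjacent to $\mathcal A$ form a $*$-connected set.
\end{lemma}

\begin{lemma}\label{peierls}
There is an integer $L=L(d,p)$ with the following property. Let $G\subset\Zd$, and let $(x_a)_{a\in G}$ be points such that $Q(x_a,4L)\cap Q(x_b,4L)=\emptyset$ whenever $\|a-b\|>16$. Call $a$ \emph{bad} if $\mathcal E(x_a,L)$ fails, and \emph{good} otherwise. Then, for each $N\ge1$, a given site belongs to a $*$-connected set of $N$ sites, at least half of which are bad, with probability at most $e^{-N}$.
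\end{lemma}

\begin{proof}
There are at most $C^N$ choices for the set and for its bad subset. The latter contains at least $N/(2\cdot33^d)$ sites with independent states. By \eqref{good}, it suffices to take $L$ large.
\end{proof}

This integer $L$ is fixed from now on.

\section{Estimates on the regularized travel times}

Following \cite{GM10,CT}, we set $T^*(x,y)=T(x^*,y^*)$. This is a stationary pseudometric on $\Zd$, equal to $T$ on $C_\infty$. Put
$$u(x)=T^*(0,x),\qquad\tau(x)=W\big(Q(x,4R(x))\big),\qquad M(x)=\sup_{k\ge1}k^{-d}\tau(Q(x,k)),$$
where $\tau(F)=\sum_{y\in F}\tau(y)$. By Lemma~\ref{local}, $T^*(x,y)\le\tau(x)$ when $x$ and $y$ are neighbours. Since $\omega$ and $\eta$ are independent, $\E\,\tau(0)<\infty$. Hence $M(0)<\infty$ almost surely, by the ergodic theorem.

Let $\bar u(x,k)$ be the average of $u$ over $Q(x,k)$. The first lemma is a discrete form of the usual Riesz potential bound.

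\begin{lemma}\label{riesz}
For every cube $Q=Q(x,k)$ with $k\ge1$, and every $z\in Q$,
\begin{equation}\label{r1}
\frac1{|Q|}\sum_{w\in Q}|u(z)-u(w)|\le C\sum_{y\in Q}\frac{\tau(y)}{(1+\|y-z\|)^{d-1}}.
\end{equation}
Consequently,
\begin{align}
|\bar u(x,2k)-\bar u(x,k)|&\le Ck^{1-d}\,\tau(Q(x,2k)),\label{r2}\\
\sum_{w\in Q(x,k)}|u(x)-u(w)|&\le Ck^{d+1}M(x).\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Join $z$ to each $w\in Q$ by a lattice path in $Q$ that stays within bounded distance of the segment $[z,w]$. A vertex $y$ lies on at most $Ck^d(1+\|y-z\|)^{1-d}$ of these paths, which gives \eqref{r1}. For \eqref{r2}, apply \eqref{r1} in $Q(x,2k)$ and average over $z\in Q(x,k)$. For \eqref{r3}, take $z=x$ and split the sum over $y$ into dyadic shells.
\end{proof}

In the next two lemmas, we assume that $d\ge3$ and that $\Hcube$ holds with $I_p(\phi)<\infty$. We set $b=1/(10d)$.

\begin{lemma}\label{large}
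Almost surely, for all large dyadic $n$, we have $\tau(Q(x,k))\le Ck^d$ whenever $x\in Q(0,2n)$ and $n^{1-b}\le k\le n$.
\end{lemma}

\begin{proof}
Let $k_1=\lfloor n^{1-b}\rfloor$ and $k_2=\lfloor n^{1-3b}\rfloor$. Let $F_n$ be the event that $W(Q(a,2k_2))<B(2k_2)^d$ for all $a\in k_2\Zd\cap Q(0,10n)$. By \eqref{series}, $\phi(k^d)\le C/k$. Hence $\P(F_n^c)\le Cn^{3bd}/k_2\le Cn^{-1/2}$. On $F_n$, every cube $Q(y,m)\subset Q(0,9n)$ satisfies $W(Q(y,m))\le C(m+k_2)^d$.

Let $R_\ell(y)$ be the smallest $m\le\ell$ such that $\mathcal E(y,m')$ holds for all $m\le m'\le\ell$, with $R_\ell(y)=\ell$ if there is none. Then $R_\ell\le R$, with equality when $R\le\ell$. Fix $\eta\in F_n$ and $a\in k_1\Zd\cap Q(0,4n)$, and put
$$Y_y=W\big(Q(y,4R_\ell(y))\big),\qquad X=\sum_{y\in Q(a,k_1)}Y_y.$$
Each edge lies in at most $Cm^d$ cubes of radius $4m$. Under $\P_p$, the mean of $X$ is therefore at most
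$$C\sum_{m\ge1}\P_p(R(0)\ge m)\,m^d\,W(Q(a,2k_1))\le Ck_1^d.$$
Moreover $0\le Y_y\le Ck_2^d$, and $Y_y$, $Y_{y'}$ are independent when $\|y-y'\|>8\ell$. So the variance of $X$ is at most $C\ell^dk_2^dk_1^d$. By Chebyshev's inequality, $X\le Ck_1^d$ for all the $O(n^{bd})$ values of $a$, except with probability $C\ell^dn^{-bd}$.

These error probabilities are summable over dyadic $n$. Together with \eqref{Rl}, this gives $\tau(Q(a,k_1))\le Ck_1^d$ for all $a$, when $n$ is large. Finally, $Q(x,k)$ is covered by $C(k/k_1)^d$ of these cubes.
\end{proof}

Given $\delta\in(0,1)$ and $n$ large, let $k_0=k_0(n,\delta)$ be the largest dyadic integer such that
\begin{equation}\label{k0}
k_0^{d-1}\le\delta n\lambda(n).
\end{equation}
We call a vertex $x$ \emph{light} if $W(Q(x,3k))\le B(4k)^d$ for every dyadic $k\in[k_0,n]$. This property depends on $\eta$ only.

\begin{lemma}\label{light}
Fix $\delta\in(0,1)$. Almost surely, for all large dyadic $n$, every lattice path in $Q(0,2n)$ of diameter at least $\delta n$ contains a light vertex.
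\end{lemma}

\begin{proof}
Consider the pairs $(a,k)$ such that $k\in[k_0,n]$ is dyadic, $a\in k\Zd\cap Q(0,3n)$ and $W(Q(a,4k))\ge B(4k)^d$. The corresponding cubes $Q(a,k)$ cover all the vertices of $Q(0,2n)$ that are not light. Let $X_n$ be the sum of $2k+1$ over these pairs. If the cubes cover a path of diameter at least $\delta n$, projecting on a coordinate axis shows that $X_n\ge\delta n$. By Markov's inequality,
$$\P(X_n\ge\delta n)\le\frac C\delta\sum_{\substack{k_0\le k\le n\\k\text{ dyadic}}}\Big(\frac nk\Big)^{d-1}\phi(k^d).$$
If $k_0\le k\le n$, then $(2k)^{d-1}>\delta n\lambda(n)\ge\delta n\lambda(k)$, and so $n/k\le Ck^{d-2}/(\delta\lambda(k))$. Summing over dyadic $n$ first, we bound $\sum_n\P(X_n\ge\delta n)$ by $C\delta^{-d}$ times the series \eqref{series}. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{Directional constants and reference points}

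In this section we assume only $\Hint$. By Kingman's theorem, for each $z\in\Zd$,
\begin{equation}\label{kingman}
u(jz)/j\longrightarrow\mu(z)\quad\text{almost surely and in }L^1,\quad\text{as }j\to\infty.
\end{equation}
For fixed $x$, the variables $T^*(jz,jz+x)$ are identically distributed and integrable, so they are almost surely $o(j)$. The limit in \eqref{kingman} is therefore invariant under all translations, hence constant. As $z\mapsto\E\,u(z)$ is symmetric and subadditive, $\mu$ extends to a seminorm on $\R^d$. Taking the limit along the points $jz\in C_\infty$ shows that $\mu$ is the function defined in \cite[Section 3]{GM}.

The use of a maximal function in the next lemma follows an idea of \cite{Bo,Bj}.

\begin{lemma}\label{reference}
Almost surely, there is a finite $K\ge1$ with the following property. For every $\delta\in(0,1)$ and all large $n$, each $y\in Q(0,n)$ has a \emph{reference point} $w\in\Zd$, which satisfies
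$$\|w-y\|\le\delta n,\qquad M(w)\le K,\qquad|u(w)-\mu(w)|\le\delta n.$$
\end{lemma}

\begin{proof}
Let $K\ge1$ be an integer and let $z\in\Zd\setminus\{0\}$. By Birkhoff's theorem, the set $J_z=\{j\ge0:M(jz)\le K\}$ has an asymptotic density. This density is the conditional probability of $\{M(0)\le K\}$ given the events invariant under the translation by $z$. It is thus almost surely positive on $\{M(0)\le K\}$.

Take $K\ge M(0)$. Then, for every $z$, each point of $[0,n]$ is within distance $o(n)$ of $J_z\cap[0,n]$. By \eqref{kingman}, we also have $\max_{j\le n}|u(jz)-\mu(jz)|=o(n)$. Choose finitely many $z$ such that the vectors $z/\|z\|$ form a $\delta/2$-net of the unit sphere. We can then take $w$ of the form $jz$, with $z$ in this finite set and $j\in J_z\cap[0,n]$.
\end{proof}

\section{Open paths in thin corridors}

In this section $d\ge3$ and $p<1$, and the constants depend only on $d$ and $p$. For $S\subset\Zd$, let $\partial_\omega S$ be the set of open edges with exactly one endpoint in $S$. We begin with an isoperimetric inequality for sections. Its proof adapts the block argument of Kesten and Zhang~\cite{KZ}; see also Pete~\cite{Pe}.

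\begin{lemma}\label{sections}
With probability at least $1-Ce^{-ck}$, the following holds. Every finite set $S\ni0$ of diameter at least $k$ which is connected by its open edges satisfies, for $1\le i\le d$,
$$\sum_{t\in\Z}|S\cap\{z_i=t\}|^{\frac{d-2}{d-1}}\le C\,|\partial_\omega S|.$$
\end{lemma}

\begin{proof}
We may assume $k\ge2L$. We use Lemma~\ref{peierls} with $x_a=La$. The set $\mathcal A=\{a:Q(La,L)\cap S\ne\emptyset\}$ is finite, connected and contains $0$. Let $\Delta$ be the set of vertices of the infinite component of $\Zd\setminus\mathcal A$ that are adjacent to $\mathcal A$. It is $*$-connected, by Lemma~\ref{timar}. Every line parallel to an axis that meets $\mathcal A$ contains a point of $\Delta$ on each side of $\mathcal A$. It follows that $|\Delta|\ge k/L$, and that $\Delta$ contains a point $je_1$ with $1\le j\le|\Delta|$. Thus, outside an event of probability at most $\sum_{N\ge k/L}Ne^{-N}$ which does not depend on $S$, at least half of the sites of $\Delta$ are good.

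Let $a\in\Delta$ be good. As $S$ meets $Q(La,2L)$, it contains an open path of diameter $L$ in $Q(La,3L)$. This path lies in the main cluster of $Q(La,4L)$. The main cluster also meets $Q(La,L)$, which is disjoint from $S$. Hence $Q(La,4L)$ contains an edge of $\partial_\omega S$. We deduce that $|\Delta|\le C|\partial_\omega S|$.

Let $\mathcal A_t$ and $\Delta_t$ be the intersections of $\mathcal A$ and $\Delta$ with the hyperplane $\{a_i=t\}$. Each of the $d-1$ coordinate projections of $\mathcal A_t$ within this hyperplane has at most $|\Delta_t|$ points. The Loomis--Whitney inequality gives $|\mathcal A_t|^{d-2}\le|\Delta_t|^{d-1}$. Since $|S\cap\{z_i=t\}|\le L^{d-1}|\mathcal A_{\lfloor t/L\rfloor}|$, the result follows by summing over $t$.
\end{proof}

The next proposition is responsible for the logarithmic gain when $p<1$.

\begin{prop}\label{corridor}
There is $c_0>0$ such that the following holds for all large $k$. Let $\eta$ be a deterministic family of passage times, let $U\subset Q(0,k)$ be a deterministic set, and let $s>0$. Assume that
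$$|U|\le k^{7/4}\qquad\text{and}\qquad W(Q(0,k))\le c_0\,s\,k\,\lambda(k).$$
Then, with $\P_p$-probability at least $1-e^{-\sqrt k}$, every open path from $0$ to $\partial Q(0,k)$ contains a vertex $z$ such that $T(z,z')\le s$ for some $z'\in Q(0,k)\setminus U$.
\end{prop}

\begin{proof}
Choose an integer $j\in[k/2,k]$ with $|U\cap\partial Q(0,j)|\le2k^{3/4}$, and set $Q=Q(0,j)$. For $z\in Q$, let $h(z)\in[0,\infty]$ be the travel time from $z$ to $Q\setminus U$ using only open edges of $Q$. Let $Z=\{z\in Q:h(z)>s\}$. Let $\mathcal K$ be the open cluster of $0$ inside $Z$, which is empty if $0\notin Z$. If the conclusion fails, then $\mathcal K$ meets $\partial Q(0,j)$. Define $m$ by $(1-p)^m=k^{-1/4}$, so that $m^{(d-2)/(d-1)}=c\lambda(k)$.

\medskip\noindent\underline{Step 1.} \emph{Most sections of $\mathcal K$ are small.}
Assume that $\mathcal K$ meets $\partial Q(0,j)$. For $t\in(0,s)$, let $S_t$ be the open cluster of $0$ inside $\{z\in Q:h(z)>t\}$. Then $\mathcal K\subset S_t\subset U$. At most $2dk^{3/4}$ edges of $\partial_\omega S_t$ leave $Q$. Every other edge $e=\{z,z'\}$ of $\partial_\omega S_t$, with $z\in S_t$, satisfies
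$$h(z')\le t<h(z)\le h(z')+\eta_e.$$
For a given $e$, this confines $t$ to an interval of length $\eta_e$. Averaging over $t\in(0,s)$, we find a value of $t$ for which
$$|\partial_\omega S_t|\le W(Q)/s+2dk^{3/4}\le2c_0k\lambda(k).$$
On the event of Lemma~\ref{sections}, applied with $k/2$, at most $Cc_0k$ of the hyperplanes orthogonal to a given axis contain more than $m$ points of $S_t$. We fix $c_0$ so that $Cc_0\le1/4$.

Consequently, up to one of $2d$ choices of a signed axis, the following event $F$ occurs: $\mathcal K$ meets $\{z_1=j\}$, and $|\mathcal K\cap\{z_1=i\}|\le m$ for at least $k/4$ values of $i\in\{0,\dots,j-1\}$.

\medskip\noindent\underline{Step 2.} \emph{Given $Z$, the edges with both endpoints in $Z$ are independent, and each is open with probability $p$.}
Fix $Z_0\subset Q$, and let $h'\ge h$ be the function obtained after closing all the edges inside $Z_0$. It is enough to check that $Z=Z_0$ if and only if $\{h'>s\}=Z_0$.

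If $Z=Z_0$, an optimal path from a vertex outside $Z_0$ to $Q\setminus U$ avoids $Z_0$. So $h'=h$ outside $Z_0$, and $\{h'>s\}=Z_0$. Conversely, let $\{h'>s\}=Z_0$, so that $Z\subset Z_0$. Suppose that an open path of $Q$ with time at most $s$ joins $Q\setminus U$ to $Z_0$. Stopped at its first vertex in $Z_0$, it shows that $h'\le s$ at that vertex, which is a contradiction. Hence $Z=Z_0$.

\medskip\noindent\underline{Step 3.} \emph{The event $F$ is unlikely.}
Condition on $Z$, and reveal the edges inside $Z\cap\{z_1\le i\}$ successively for $i=0,1,\dots$ Let $\mathcal K_i$ be the open cluster of $0$ in that set. Suppose that $|\mathcal K_i\cap\{z_1=i\}|\le m$. Then, with conditional probability at least $(1-p)^m$, no open edge of $Z$ joins $\mathcal K_i$ to $\{z_1=i+1\}$. In that case $\mathcal K=\mathcal K_i$. On $F$, the cluster survives at least $k/4$ such trials. Therefore $\P_p(F)\le(1-k^{-1/4})^{k/4}$.

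The total probability of failure is at most $Ce^{-ck}+2d\exp(-k^{3/4}/4)$, which is less than $e^{-\sqrt k}$ for large $k$.
\end{proof}

\section{The asymptotic shape theorem}

When $\mu$ is a norm, we denote by $B_\mu$ its closed unit ball and by $\mathcal D$ the associated Hausdorff distance.

\begin{theorem}[asymptotic shape]\label{shape}
Let $p\in(p_c(d),1]$ and assume $\Hint$. If $d\ge3$, assume also $\Hcube$ for a nonincreasing function $\phi$ with $I_p(\phi)<\infty$. Then
\begin{equation}\label{lower}
\liminf_{\|y\|\to\infty}\frac{T(0,y)-\mu(y)}{\|y\|}\ge0\qquad\Pcond\text{-a.s.}
\end{equation}
If moreover $\mu$ is a norm, then
$$\lim_{t\to\infty}\mathcal D\Big(\frac{B_t}t,B_\mu\Big)=0\qquad\Pcond\text{-a.s.}$$
\end{theorem}

\noindent\textbf{Remark.} The proof in \cite{GM} goes through a two-sided estimate of $T(0,y)$ which is uniform on $C_\infty$. Here only the lower bound is uniform, and it is obtained by finding one suitable vertex on each path. The planar case is much simpler, and relies on circuits in the spirit of \cite{CD}.

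\begin{coro}
For $d\ge3$, the exponent $d^2+2d-1$ in \cite[Theorem 5.3]{GM} can be replaced by $\alpha_c$. The value $\alpha=\alpha_c$ is allowed when $p<1$ and $d\ge4$. For $d=2$, hypothesis $(H_\alpha)$ can be dropped.
\end{coro}

We first treat the scales below $k_0$.

\begin{lemma}\label{escape}
Let $d\ge3$, assume the hypotheses of Theorem~\ref{shape}, and fix $\delta\in(0,1)$. Almost surely, the following holds for all large dyadic $n$. If $x\in Q(0,2n)\cap C_\infty$ is light, then every open path from $x$ to $\partial Q(x,k_0)$ contains a vertex $z$ with
$$|u(z)-\bar u(x,k_0)|\le C\delta n.$$
\end{lemma}

\begin{proof}
Suppose first that $p=1$. Then $\tau(y)=W(Q(y,4))$, so $\tau(Q(x,k_0))\le Ck_0^d$. For $1\le i\le k_0$, pick a vertex $z^{(i)}$ of the path with $\|z^{(i)}-x\|=i$. Since $d\ge3$, for every $y$ we have
$$\sum_{i}\big(1+\|y-z^{(i)}\|\big)^{1-d}\le\sum_i\big(1+\big|\,\|y-x\|-i\,\big|\big)^{1-d}\le C.$$
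By \eqref{r1} and \eqref{k0}, the average over $i$ of $|u(z^{(i)})-\bar u(x,k_0)|$ is at most $Ck_0^{d-1}\le C\delta n$.

Suppose now that $p<1$. For $x$ light and $z\in Q(x,k_0)$, put
$$J_x(z)=\sum_{y\in Q(x,k_0)}\frac{W(Q(y,4\ell))}{(1+\|y-z\|)^{d-1}},\qquad U_x=\{z\in Q(x,k_0):J_x(z)>\delta n\}.$$
The set $U_x$ depends only on $\eta$. The numerators sum to at most $C\ell^dk_0^d$. Since $3(d-1)/2\ge d$, we have $\sum_{\|z\|\le2k_0}(1+\|z\|)^{-3(d-1)/2}\le C\log n$. Minkowski's inequality for the exponent $3/2$ and \eqref{k0} then give, for $n$ large,
$$|U_x|\le C\Big(\frac{\ell^dk_0^d}{\delta n}\Big)^{3/2}\log n\le C\big(\ell^dk_0\lambda(n)\big)^{3/2}\log n\le k_0^{7/4}.$$
Conditionally on $\eta$, we apply Proposition~\ref{corridor} around each light $x\in Q(0,2n)$, with $k=k_0$, $U=U_x$ and
$$s=\frac{B(4k_0)^d}{c_0k_0\lambda(k_0)}\le C\delta n\,\frac{\lambda(n)}{\lambda(k_0)}\le C\delta n.$$
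The probability of a failure at some $x$ is at most $Cn^de^{-\sqrt{k_0}}$, which is summable. So, for large $n$, our path contains a vertex $z$ with $T(z,z')\le s$ for some $z'\in Q(x,k_0)\setminus U_x$. Both points lie in $C_\infty$, whence $|u(z)-u(z')|\le s$. By \eqref{Rl} and \eqref{r1}, $|u(z')-\bar u(x,k_0)|\le CJ_x(z')\le C\delta n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
We work on the event $\{0\in C_\infty\}$. We assume that the conclusions of the previous lemmas hold for all $\delta$ of the form $2^{-i}$, $i\ge4$. Fix such a $\delta$ and let $n$ be a large dyadic integer. Let $n/2<\|y\|\le n$, and let $\gamma$ be an open path from $0$ to $y$. Every vertex $z$ of $\gamma$ satisfies $\eta(\gamma)\ge u(z)$. As $K$ does not depend on $\delta$, \eqref{lower} will follow if we find $z\in\gamma$ with
\begin{equation}\label{goal}
u(z)\ge\mu(y)-CK\delta n.
\end{equation}
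Let $w$ be a reference point for $y$. Note that $|u(w)-\mu(y)|\le C\delta n$.

\medskip\noindent\underline{Step 1.} \emph{Proof of \eqref{goal} for $d\ge3$.}
The path $\gamma$ has a final portion of diameter at least $\delta n$ inside $Q(y,\delta n)$. By Lemma~\ref{light}, this portion contains a light vertex $x$. Since $Q(x,\delta n)\subset Q(w,3\delta n)$ and $M(w)\le K$, inequality \eqref{r3} gives
$$|\bar u(x,\delta n)-u(w)|\le CK\delta n.$$
Let $k\in[k_0,\delta n]$ be dyadic. If $k\ge n^{1-b}$, then $\tau(Q(x,k))\le Ck^d$ by Lemma~\ref{large}. Otherwise we use \eqref{Rl} and the lightness of $x$ to get $\tau(Q(x,k))\le C\ell^dW(Q(x,3k))\le C\ell^dk^d$. Summing \eqref{r2} over these scales yields
$$|\bar u(x,k_0)-\bar u(x,\delta n)|\le C\ell^dn^{1-b}+C\delta n\le C\delta n.$$
Finally, $\gamma$ joins $x$ to $\partial Q(x,k_0)$. The vertex $z$ provided by Lemma~\ref{escape} satisfies \eqref{goal}.

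\medskip\noindent\underline{Step 2.} \emph{Proof of \eqref{goal} for $d=2$.}
Put $k=\delta n$. By $M(w)\le K$ and \eqref{r3}, there is an integer $j\in[2k,3k]$ such that the square $\Sigma=\partial Q(w,j)$ satisfies
$$\tau(\Sigma)\le CKk\qquad\text{and}\qquad\sum_{x\in\Sigma}|u(x)-u(w)|\le CKk^2.$$
In particular, $u(x_0)\ge u(w)-CKk$ for some $x_0\in\Sigma$. For consecutive vertices $x,x'$ of $\Sigma$, join $x^*$ to $(x')^*$ by an open path in $Q(x,4R(x))$. This produces an open closed walk through $x_0^*$, with total time at most $\tau(\Sigma)$. By \eqref{Rl}, the walk is homotopic to $\Sigma$ within the $4\ell$-neighbourhood of $\Sigma$. So it winds around $y$ and not around $0$, and it meets $\gamma$ at a vertex $z$. Then $u(z)\ge u(x_0)-\tau(\Sigma)$, which gives \eqref{goal}.

\medskip\noindent\underline{Step 3.} \emph{Convergence of the wet set.}
Let $\mu$ be a norm and let $\epsilon\in(0,1)$. By \eqref{lower}, $T(0,y)\ge(1-\epsilon)\mu(y)$ for all but finitely many $y$. Hence $B_t/t\subset(1-\epsilon)^{-1}B_\mu$ for large $t$.

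Conversely, take $\rho$ with $B_\mu\subset[-\rho,\rho]^d$, and set $n=\lceil\rho t\rceil$. For $v\in B_\mu$, let $y\in Q(0,n)$ be a lattice point closest to $(1-\epsilon)tv$, and let $w$ be a reference point for $y$. If $\delta\le\epsilon$ is small enough, then for all large $t$, uniformly in $v$,
$$T(0,w^*)=u(w)\le(1-\epsilon)t+C\delta n\le t.$$
Thus $w^*\in B_t$. By Lemma~\ref{local} and \eqref{Rl}, $\|w^*-tv\|\le\epsilon\rho t+\delta n+\ell+1\le3\epsilon\rho t$. Since $\epsilon$ is arbitrary, the theorem is proved.
\end{proof}

\section{Examples: insulated corridors}

We now show that the condition $I_p(\phi)<\infty$ cannot be weakened, even if the deviation bound is imposed on all sets of edges.

\begin{theorem}\label{sharp}
Let $d\ge3$ and $p\in(p_c(d),1]$. Let $\phi$ be nonincreasing and regularly varying at infinity, with $I_p(\phi)=\infty$. There is a stationary mixing law $S_\nu$ which satisfies $\Hint$ and $(H_\phi)$, for which $\mu$ is a norm, and such that
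$$\limsup_{t\to\infty}\mathcal D\Big(\frac{B_t}t,B_\mu\Big)=\infty\qquad\Pcond\text{-a.s.}$$
\end{theorem}

A mixing law is ergodic under each nonzero translation, as is required in \cite{GM}. Theorems~\ref{shape} and~\ref{sharp} therefore give the following classification.

\begin{coro}
Let $d\ge3$, $p\in(p_c(d),1]$, and let $\phi$ be nonincreasing and regularly varying. The shape theorem holds for all stationary ergodic laws which satisfy $\Hint$ and $(H_\phi)$ and for which $\mu$ is a norm, if and only if $I_p(\phi)<\infty$. In particular:
\begin{itemize}
\item for $\phi(N)=N^{-\alpha}$, the condition is that $\alpha>\alpha_c$, or that $\alpha=\alpha_c$, $p<1$ and $d\ge4$;
\item for $\phi(N)\sim N^{-\alpha_c}(\log N)^\beta$, the condition is $\beta<-1$ when $p=1$, and $\beta<d-3$ when $p<1$.
\end{itemize}
\end{coro}

\subsection{The construction}
Since $I_p(\phi)=\infty$, the index of $\phi$ is at least $-\alpha_c$. If it is larger, we replace $\phi$ by a nonincreasing function equal to $N^{-\alpha_c}(\log N)^d$ for large $N$. This strengthens $(H_\phi)$ and keeps $I_p(\phi)$ infinite. So we assume that the index is $-\alpha_c$.

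The \emph{scales} are the dyadic integers $n\ge n_0$, where $n_0$ is a large constant. Let $r_n=2$ if $p=1$, and $r_n=\lceil2L(\log n)^{1/(d-1)}\rceil$ if $p<1$. Then $r_n^{d-2}$ is of order $\lambda(n)$. Define $k_n$, $q_n$ and $a_n$ by
$$k_n^{d-1}=nr_n^{d-2},\qquad q_n=\min\big\{1,(n/k_n)^{d-1}\phi(k_n^d)\big\},\qquad a_n=q_n(k_n/n)^{d-1}.$$
The quantity $(n/k_n)^{d-1}$ is of order $k_n^{(d-1)(d-2)}\lambda(k_n)^{1-d}$, and $k_{2n}/k_n\to2^{1/(d-1)}$. As the series \eqref{series} diverges, we get
\begin{equation}\label{param}
\sum_nq_n=\infty,\qquad a_n\le\phi(k_n^d),\qquad a_n\le n^{2-d}r_n^{d-2}\le Cn^{-1/2}.
\end{equation}

The \emph{tube} with scale $n$, base $z\in\Zd$ and slope $\theta\in[0,1]^{d-1}$ is
$$V=\big\{z+(t,\lfloor t\theta\rfloor+v):\ t\in\{0,\dots,n\},\ v\in\{0,\dots,r_n-1\}^{d-1}\big\},$$
where integer parts are taken coordinatewise. Its \emph{side} consists of the points for which some coordinate of $v$ is $0$ or $r_n-1$. Its \emph{ends} consist of the points with $t\in\{0,n\}$. Let $\partial V$ be the union of the side and the ends. Each coordinate of $\lfloor t\theta\rfloor$ increases by $0$ or $1$ at each step. Hence $V$ is connected, and every vertex of $V$ with a neighbour outside $V$ lies in $\partial V$.

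Let $\sigma_n$ be the measure on tubes of scale $n$ which gives mass $q_nn^{-d}$ to each base, with a uniform slope. Let $\Pi$ be a Poisson process with intensity $\sigma=\sum_n\sigma_n$, independent of $\omega$. For every finite $F\subset\Zd$,
\begin{equation}\label{hit}
\sigma_n(V\cap F\ne\emptyset)\le C\,|F|\,n^{1-d}\log n.
\end{equation}
In particular, each vertex lies in finitely many tubes of $\Pi$. Order the tubes lexicographically by $(n,z,\theta)$. Let $\pi(x)$ be the base of the greatest tube of $\Pi$ containing $x$, with $\pi(x)=x$ if there is none. We define
$$\eta_{\{x,y\}}=\|\pi(x)-\pi(y)\|_1.$$
The law $S_\nu$ of $\eta$ is a factor of an i.i.d.\ field indexed by $\Zd$, so it is stationary and mixing.

Let $e=\{x,y\}$ meet a tube of $\Pi$, and let $V$ be the greatest tube that it meets, with scale $n(V)$. If $V$ contains both endpoints, then $\eta_e=0$. In any case, $\pi$ moves $x$ and $y$ by at most $2dn(V)$ for the norm $\|\cdot\|_1$. Therefore, for every edge $e$,
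\begin{equation}\label{dom}
\eta_e\le1+4d\sum_{V\in\Pi}n(V)\,\mathbf 1\{e\cap\partial V\ne\emptyset\}.
\end{equation}

\subsection{The deviation bound}
The slopes are random so that no deterministic set of edges is likely to follow a wall for long. The counting of pairs in Step~2 below is a discrete form of a classical argument for the X-ray transform; compare \cite{Dr,Ch}.

\begin{lemma}
The law $S_\nu$ satisfies $\Hint$ and $(H_\phi)$, and $\mu\ge\|\cdot\|_1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a set of $N$ edges and let $\Gamma$ be the set of their endpoints. Put $f(V)=n(V)\,|\Gamma\cap\partial V|$. By \eqref{dom}, $\eta(\Lambda)\le N+8d^2\sum_{V\in\Pi}f(V)$.

\medskip\noindent\underline{Step 1.}
Since $|\partial V|\le Cnr_n^{d-2}=Ck_n^{d-1}$ at scale $n$, we have
\begin{equation}\label{mean}
\int f\,d\sigma_n\le CN\,q_nn^{1-d}k_n^{d-1}=CNa_n.
\end{equation}
With \eqref{param}, this proves $\Hint$. By the triangle inequality,
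$$u(jz)\ge\|\pi(0^*)-\pi((jz)^*)\|_1.$$
The law of $\pi(x^*)-x$ does not depend on $x$, so \eqref{kingman} gives $\mu(z)\ge\|z\|_1$.

\medskip\noindent\underline{Step 2.}
We claim that
\begin{equation}\label{xray}
\sigma_n(f>N)\le Ca_n\min\big\{1,(k_n^d/N)^{d-1}\big\}.
\end{equation}
Write $k=k_n$ and $r=r_n$. If $N\le k^d$, the claim follows from \eqref{mean}. Let $N>k^d$, and put $h=N/(24dk^{d-1})$. As $n_0$ is large, we have $h\ge1$ and $k\ge4r$.

Suppose that $f(V)>N$. The ends contribute at most $2nr^{d-1}=2rk^{d-1}\le N/2$ to $f(V)$. So the side of $V$ contains $g\ge N/(2n)$ points of $\Gamma$. The side has at most $2dr^{d-2}$ points for each value of the first coordinate, and
$$(2h+1)\,2dr^{d-2}\le\frac N{4n}\le\frac g2.$$
Hence it contains at least $g^2/2\ge N^2/(8n^2)$ ordered pairs $(x,x')\in\Gamma^2$ with $|x_1-x_1'|\ge h$.

Now fix a pair $(x,x')$ with $|x_1-x_1'|\ge h$, and consider the tubes whose side contains both points. There are $n+1$ choices for the parameter $t$ of $x$, which determines that of $x'$. There are at most $Cr^{2(d-2)}$ choices for their parameters $v$ and $v'$. These choices confine each coordinate of $\theta$ to an interval of length $2/h$, and the base is then determined by $\theta$. So these tubes have $\sigma_n$-measure at most $Cq_nn^{1-d}r^{2(d-2)}h^{1-d}$. There are at most $4N^2$ pairs in $\Gamma^2$, and Markov's inequality yields
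$$\sigma_n(f>N)\le Cq_nn^{1-d}(nr^{d-2})^2h^{1-d}=Ca_nk^{d-1}h^{1-d}\le Ca_n(k^d/N)^{d-1}.$$
This proves \eqref{xray}.

For each $\epsilon>0$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give
$$\phi(N')/\phi(N)\le C_\epsilon\max\big\{(N'/N)^{-\alpha_c+\epsilon},(N'/N)^{-\alpha_c-\epsilon}\big\}\qquad(N,N'\ge1).$$
We have $0<\alpha_c<d-1$, and $k_n$ grows geometrically. Summing \eqref{xray} over the scales and using \eqref{param}, we obtain $\sigma(f>N)\le C\phi(N)$.

\medskip\noindent\underline{Step 3.}
Put $N_1=N^{15/16}$. Since $f(V)\le n(V)^3$, a tube with $f(V)>N_1$ has scale at least $N^{1/4}$. By \eqref{mean} and \eqref{param},
$$\sigma(f>N_1)\le\frac{CN}{N_1}\sum_{n\ge N^{1/4}}a_n\le CN^{-1/16}.$$
So $\Pi$ contains more than $16d$ such tubes with probability at most $CN^{-d}$.

Let $X$ be the sum of $f(V)$ over the tubes of $\Pi$ with $f(V)\le N_1$. The exponential formula for Poisson processes gives
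$$\E\,e^{X/N_1}\le\exp\Big(\frac2{N_1}\int f\,d\sigma\Big)\le e^{C_1N/N_1}$$
for some constant $C_1$. Hence $\P(X\ge(C_1+1)N)\le\exp(-N^{1/16})$. Altogether,
$$\P\Big(\sum_{V\in\Pi}f(V)>(C_1+1+16d)N\Big)\le C\phi(N)+CN^{-d}+e^{-N^{1/16}}\le C\phi(N).$$
This proves $(H_\phi)$.
\end{proof}

\subsection{Failure of the shape theorem}

\begin{lemma}\label{cross}
With $\P_p$-probability tending to $1$ as $n\to\infty$, uniformly in $z$ and $\theta$, the tube $V$ with parameters $(n,z,\theta)$ contains an open path from $Q(z,\ell)$ to $\{y:y_1\ge z_1+n/2\}$.
\end{lemma}

\begin{proof}
For $p=1$, this holds because $V$ is connected. Let $p<1$, and consider the box
$$G=\{0,\dots,\lfloor n/L\rfloor-8\}\times\{0,\dots,\lfloor r_n/L\rfloor-18\}^{d-1}.$$
For $a=(i,v)\in G$, put $t_i=L(i+4)$ and
$$x_a=z+\big(t_i,\ \lfloor t_i\theta\rfloor+Lv+(9L,\dots,9L)\big).$$
The cubes $Q(x_a,4L)$ lie in $V$ and satisfy the assumption of Lemma~\ref{peierls}. Neighbouring sites of $G$ have centres at distance $L$. So the main clusters along a path of good sites, joining the first layer $\{i=0\}$ of $G$ to its last layer, contain the required open path.

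Suppose that there is no such path of good sites. Add a layer $\{i=-1\}$ to $G$. Let $\mathcal A$ consist of this layer and of the sites joined to it through good sites. Apply Lemma~\ref{timar} to the component of the complement of $\mathcal A$ that contains the last layer. We obtain a $*$-connected set of bad sites which meets every line on which $v$ is constant. For large $n$, it has at least $(r_n/L-18)^{d-1}\ge2\log n$ sites. By Lemma~\ref{peierls}, this has probability at most $C|G|n^{-2}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $\epsilon,\delta\in(0,1)$. A tube of scale $n$ is a \emph{candidate} if its base lies in $[0,\delta n]^d$. It is \emph{successful} if it contains a vertex $y\in C_\infty$ with $y_1\ge n/2$ and $T^*(0,y)\le\epsilon n$.

\medskip\noindent\underline{Step 1.}
Add to $\Pi$ a deterministic candidate $V$, with scale $n$ and base $z$. We show that it is unsuccessful with probability at most $C\delta/\epsilon+o(1)$ as $n\to\infty$, uniformly in $V$. Let $\eta'$ and $\tau'$ be the fields computed without $V$. Let $\beta$ be a coordinatewise nondecreasing lattice path from $0$ to $z$. Consider the following events.
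\begin{itemize}
\item[(a)] No tube of $\Pi$ with scale at least $n$ meets $V$, and no tube of $\Pi$ with scale at least $\sqrt n$ meets $Q(z,10\ell)$.
\item[(b)] We have $R\le\ell$ on $Q(0,n)$, and $V$ contains an open path as in Lemma~\ref{cross}.
\item[(c)] We have $\tau'(\beta)\le\epsilon n/2$.
\end{itemize}
The probability of (a) tends to $1$ by \eqref{hit}, because $d\ge3$. The probability of (b) also tends to $1$. By Markov's inequality, (c) fails with probability at most $C\delta/\epsilon+o(1)$.

Assume that the three events occur. By (a), the edges inside $V$ have time $0$, and the edges of $Q(z,10\ell)$ have time at most $C\sqrt n$. The edges disjoint from $V$ keep their times $\eta'$.

By Lemma~\ref{local}, there is a simple open path from $0^*$ to $z^*$ made of edges of the cubes $Q(x,4R(x))$, $x\in\beta$. These cubes lie in $\{y_1\le z_1+4\ell\}$. So those edges of the path that meet $V$ lie in $Q(z,10\ell)$, and
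$$T^*(0,z)\le\tau'(\beta)+C\ell^d\sqrt n.$$
Both $z^*$ and the starting point of the open path in (b) belong to the main cluster of $Q(z,4\ell)$. They are thus joined in time at most $C\ell^d\sqrt n$. The path in (b) has time $0$. So its endpoint $y$ lies in $C_\infty$ and satisfies $T^*(0,y)\le\epsilon n$ when $n$ is large. Hence $V$ is successful.

\medskip\noindent\underline{Step 2.}
Let $X_m$ be the number of candidates in $\Pi$ with scale at most $m$, and let $Y_m$ be the number of those that are unsuccessful. The variable $X_m$ is Poisson, with mean at least $\delta^d\sum_{n\le m}q_n$, which tends to infinity by \eqref{param}. By Step~1 and the Mecke formula \cite[Theorem 4.1]{LP},
$$\E\,Y_m\le\big(C\delta/\epsilon+o(1)\big)\,\E\,X_m.$$
It follows that $X_m-Y_m\ge\frac13\E\,X_m$ with probability at least $1-C\delta/\epsilon-o(1)$. Therefore, with probability at least $1-C\delta/\epsilon$, there are successful candidates at infinitely many scales.

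Now let $\delta$ tend to $0$. Almost surely, for infinitely many $n$, some $y\in C_\infty$ satisfies $T^*(0,y)\le\epsilon n$ and $\mu(y)\ge\|y\|_1\ge n/2$. On $\{0\in C_\infty\}$, taking $t=\epsilon n$ gives
$$\mathcal D\Big(\frac{B_t}t,B_\mu\Big)\ge\frac1{2\epsilon}-1.$$
Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
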